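# Reflection, transmission, capture and splitting of multi-hump vector solitons at a nonlinear interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We close the method of field momenta rigorously for vector solitons in weakly saturable media with a weak nonlinear interface. A nonlocal correction to the momentum of each component cancels the Kerr forces between the components exactly. Using it, we prove that an $N$-component soliton with arbitrary displacements of its components obeys $N$ explicit Newton equations, with a residual that is small uniformly in the propagation distance. For two components we show that the binding potential is a single well. We then prove, for the full wave equations, that the internal displacement alone can switch a soliton between reflection, transmission, capture and splitting. This is possible for any two unequal powers, and each outcome persists to infinite distance.

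## I. Introduction

A vector spatial soliton consists of mutually incoherent beams guided by the waveguide that they induce together. The beams can oscillate about their common center, so the soliton behaves like a molecule. Its fate at a boundary between two media may therefore depend on its internal state.

For a scalar beam, Aceves, Moloney and Newell [1] reduced the interface problem to the motion of one particle. Shadrivov and Zharov [2] treated vector solitons by inserting frozen profiles into the equations for the field momenta. Their reduced model predicts reflection, transmission, capture or splitting, according to the initial displacement of the components. That closure has no error estimate. It agreed with their simulations only for moderate displacements, and they found it inapplicable to multi-hump solitons at an interface.

Later studies examined the fission of multi-hump solitons numerically [3] and the splitting of two-component solitons by narrow barriers [4]. Formal perturbation theories exist near the Manakov limit [5]. Rigorous particle dynamics is known for scalar solitons [6] and for double solitons of the modified Korteweg–de Vries equation [7], on long but finite intervals. To our knowledge, the four-way switching predicted in [2] has not been proved in any regime.

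This paper has two aims. The first is to replace the frozen profiles by a closure with error bounds, valid for any number of overlapping components (Theorem 1). The second is to prove the four-way switching for the wave equations and for all distances (Theorem 2). Both results assume weak saturation and a weak interface.

Several ingredients come from earlier work. The Kerr soliton family is known [8]. Completing a square and following the slow motion along the minimizers is the strategy of Bogomolny and Manton [9]. Read and Schulz [10] use a cumulative power matrix to complete a square in the Lieb–Thirring problem. Our corrected momenta are classical counterparts of the nonlocal Yangian charges of the Kerr model [11].

## II. Vector spatial solitons. Closure of the method of momenta

### A. The model

We write the model of [2] for a column $\Psi(x,z)\in\mathbb C^N$ with intensity $I=|\Psi|^2$:

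$$
i\Psi_x+\Psi''+[1+\delta\epsilon\,\Theta(z)]\frac{I}{1+sI}\Psi-\delta\lambda\,\Theta(z)\Psi=0 .\tag{1}
$$

Here $x$ is the propagation coordinate, a prime on a field denotes $\partial_z$, and $\Theta$ is the unit step. The propagation constants have been absorbed into phases. As in the computations of [2], the jump $\delta\lambda$ is common to all components. We put

$$
s=\varepsilon^2\sigma,\qquad \delta\epsilon=\varepsilon^2\alpha,\qquad \delta\lambda=\varepsilon^2\beta,\qquad t=\varepsilon x,
$$

with $\sigma\ge0$ and $\varepsilon$ small. By scaling, small $s$ is equivalent to low intensity in a given crystal. Equation (1) becomes

$$
i\Psi_x+\Psi''+I\Psi=\varepsilon^2V\Psi,\qquad
V(z,I)=\frac{\sigma I^2}{1+sI}+\Theta(z)\Big(\beta-\frac{\alpha I}{1+sI}\Big).\tag{2}
$$

We write $V_0$ for $V$ with $s=0$ in the denominators. A dot denotes $d/dt$, a star denotes Hermitian conjugation, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. The constants $c,C>0$ do not depend on $\varepsilon$, $x$ or the soliton positions.

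The standard one-dimensional theory [12] applies to (2). Solutions with $H^1$ data are global, bounded in $H^1$ and continuous in the data, and the property $z\Psi\in L^2$ persists. They conserve

$$
E=\int\Big(|\Psi'|^2-\tfrac12I^2\Big)dz+\varepsilon^2\int dz\int_0^{I}V(z,\rho)\,d\rho .\tag{3}
$$

Since $(\Psi\Psi^*)_x=i(\Psi'\Psi^*-\Psi\Psi'^*)'$, the matrix $\int\Psi\Psi^*dz$ is conserved too. A constant unitary rotation, which preserves (1), makes it diagonal. We assume that its eigenvalues $P_j=4\kappa_j$ are positive and distinct:

$$
\int\Psi\Psi^*dz=4K,\qquad K=\operatorname{diag}(\kappa_j),\qquad \kappa_1>\dots>\kappa_N>0.\tag{4}
$$

### B. Corrected momenta

Define

$$
M(z)=K-\frac12\int_{-\infty}^z\Psi\Psi^*,\qquad D=\Psi'-M\Psi,\qquad p_j=\operatorname{Im}\int\bar\Psi_jD_j\,dz .\tag{5}
$$

The Hermitian matrix $M$ runs from $K$ to $-K$.

**Lemma 1.** Every solution satisfying (4) obeys

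$$
\int\Big(|\Psi'|^2-\tfrac12I^2\Big)=\|D\|^2-\tfrac43\operatorname{Tr}K^3,\qquad
\frac{dp_j}{dx}=\varepsilon^2\int V\,(|\Psi_j|^2)' .\tag{6}
$$

*Proof.* Expand $\|D\|^2$. After integration by parts, the cross term is $\int\Psi^*M'\Psi=-\frac12\int I^2$. The last term is $-2\int\operatorname{Tr}M^2M'=\frac43\operatorname{Tr}K^3$. This proves the first identity.

Because $\int(M^2)'=0$,

$$
p_j=\operatorname{Im}\int\bar\Psi_j\Psi_j'+\operatorname{Im}\int[M,M']_{jj}.
$$

The $x$-derivative of the first term is $\int(\varepsilon^2V-I)(|\Psi_j|^2)'$. For $H^1$ solutions this follows by inserting a Fourier cutoff and removing it. For the second term, $M_x=-\frac i2(\Psi'\Psi^*-\Psi\Psi'^*)$ gives

$$
\frac d{dx}\int[M,M']=2\int[M_x,M']=\frac i2\int\big(I(\Psi\Psi^*)'-I'\Psi\Psi^*\big)=i\int I(\Psi\Psi^*)'.
$$

The Kerr terms cancel in the sum. ∎

### C. The soliton family

For real $a_j,\xi_j,\theta_j$, let $\Xi=\operatorname{diag}(\xi_j)$ and $k=\operatorname{diag}(k_j)=K+i\Xi$. Set

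$$
\zeta_j=e^{k_j(z-a_j)+i\theta_j},\quad g_j=\sqrt{2\kappa_j}\,\zeta_j,\quad
B=\Big(1+\int_{-\infty}^zgg^*\Big)^{-1},\quad u=Bg,\quad U=2K^{1/2}u .\tag{7}
$$

Since $B'=-uu^*$, the field $U$ satisfies (4), and its matrix (5) is $M=K^{1/2}(2B-1)K^{1/2}$.

Direct integration gives $kB^{-1}+B^{-1}\bar k=2K+gg^*$. Hence $u'=(2BK-\bar k)u$ and $Bk+\bar kB=2BKB+uu^*$. In terms of $M$ these relations read

$$
U'=(M+i\Xi)U,\qquad M^2+\tfrac12UU^*=K^2+i[M,\Xi].\tag{8}
$$

It follows that

$$
p_j=P_j\xi_j,\qquad U''+|U|^2U=(K^2-\Xi^2+2iM\Xi)U.\tag{9}
$$

For $\xi=\theta=0$ we obtain a real stationary Kerr soliton $U_a$ with $N$ free positions $a_j$. Restoring the phases multiplies it by $e^{i\theta}=\operatorname{diag}(e^{i\theta_j})$.

We need several identities at $U=U_a$. Write $\partial_j=\partial/\partial a_j$, and let $\Pi_j$ project on component $j$. From (7),

$$
\partial_jg=-\kappa_j\Pi_jg,\qquad \partial_jB=\kappa_j(B\Pi_j+\Pi_jB-2B\Pi_jB).
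$$

Therefore

$$
\partial_jU=-M\Pi_jU,\qquad \partial_j|U|^2=-(U_j^2)'.\tag{10}
$$

Next, for real vectors $f,q$, with $K$ held fixed in (5),

$$
p_j[U+f+iq]=2\langle\partial_jU,q\rangle+O(\|f+iq\|_{H^1}^2).\tag{11}
$$

Indeed, the linear part of $\operatorname{Im}D$ is $q'-Mq+\frac12\Omega U$, where $\Omega=\int_{-\infty}^z(qU^T-Uq^T)$. Integrating by parts and using $\Omega_{jj}=0$,

$$
\tfrac12\int U_j(\Omega U)_j=-\int(\Omega M')_{jj}=\int\big(q_jU_j'-U_j(Mq)_j\big).
$$

So the linear part of $p_j$ is $-2\int U_j(Mq)_j$, which is (11).

Finally, let $L=-\partial_z^2-|U|^2+K^2$ and $w_j=\operatorname{Im}\,\partial U/\partial\xi_j$ at $\xi=\theta=0$. Differentiating (9) and using (10) and (11), we find

$$
Lw_j=2\partial_jU,\qquad \langle\partial_lU,w_j\rangle=\tfrac12P_j\delta_{jl}.\tag{12}
$$

The second relation will make the effective masses constant, however strongly the components overlap.

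To get bounds uniform in $a$, regard each $\zeta_j$ as a point of the Riemann sphere, and write $\operatorname{diag}(\zeta_j)=\mathsf c^{-1}\mathsf d$ in homogeneous coordinates. The matrix $A_{jl}=2\sqrt{\kappa_j\kappa_l}/(k_j+\bar k_l)$ is a Gram matrix of independent exponentials, so it is positive definite. The formulas

$$
B=\mathsf c^*(\mathsf c\mathsf c^*+\mathsf dA\mathsf d^*)^{-1}\mathsf c,\qquad
u=\mathsf c^*(\mathsf c\mathsf c^*+\mathsf dA\mathsf d^*)^{-1}\mathsf d\,(\sqrt{2\kappa_j})_j
$$

then show that $(M,U)$ is smooth in $k$ and in $\zeta\in(S^2)^N$.

By phase symmetry, $U_j=0$ when $\zeta_j$ is $0$ or $\infty$. At the $2^N$ *corners*, where this holds for every $j$, we have $U=0$ and $M=\operatorname{diag}(\pm\kappa_j)$. Consequently $U_j$, $U_j'$ and $\partial_jU$ are $O(e^{-c|z-a_j|})$. For small $\xi$, each derivative of $U$ in $z,a,\xi$ is $O(\sum_le^{-c|z-a_l|})$.

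**Lemma 2.** If $\Psi\in H^1$ satisfies (4) and $\delta=\|D\|$ is small, then $\|\Psi-e^{i\theta}U_a\|_{H^1}\le C\delta$ for some $a,\theta$.

*Proof.* We first show that $F:\zeta\mapsto(M,U)$, at $\xi=0$, embeds $(S^2)^N$. It carries the flow $\zeta_j'=\kappa_j\zeta_j$ into the flow

$$
M'=-\tfrac12UU^*,\qquad U'=MU.\tag{13}
$$

Vary only $\zeta_j$, starting from a corner. Then only $U_j$ is nonzero, and $M_{jj}$ runs between $\pm\kappa_j$. So (13) gives $|U_j|=\sqrt2\kappa_j\operatorname{sech}(\ln|\zeta_j|+\text{const})$. Hence $F$ is an embedding near each corner.

Every orbit tends to a corner, and different corners have different images. A kernel vector of $dF$, or two points with the same image, could thus be transported by the flow into a small neighborhood of one corner. Neither can exist, so $F$ is an embedding.

Write a Hermitian matrix $\Lambda$ near $K^2$ as $R\tilde K^2R^*$, with $R$ unitary and $\tilde K>0$ diagonal, both smooth in $\Lambda$, and $R=1$ at $K^2$. Consider the map $(\Lambda,\zeta)\mapsto(RMR^*,RU)$, where $(M,U)$ is built from $\tilde K$. By (8), the image determines $\Lambda$ smoothly. The map is therefore an injective immersion between manifolds of dimension $N^2+2N$, and $(\Lambda,\zeta)$ are coordinates on an open set.

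For the given field, $\Lambda(z)=M^2+\frac12\Psi\Psi^*$ satisfies $\Lambda'=\frac12(D\Psi^*+\Psi D^*)$, so $|\Lambda-K^2|\le C\delta$. The curve $(M,\Psi)(z)$ starts at the corner $(K,0)$. By compactness of $(S^2)^N$ it cannot leave the coordinate region.

On the $j$th sphere use $T=(|\zeta_j|^2-1)/(|\zeta_j|^2+1)$ and $S=2\zeta_j/(|\zeta_j|^2+1)$. The curve solves (13) with the forcing $(0,D)$, so

$$
T'=\tilde\kappa(1-T^2)+O(|D|),\qquad S'=-\tilde\kappa TS+O(|D|),
$$

with $|\tilde\kappa(z)-\kappa_j|\le C\delta$ and $T(\pm\infty)=\pm1$.

Choose $a_j,\theta_j$ with $T(a_j)=0$ and $S(a_j)=e^{i\theta_j}$. Let $(T_0,S_0)$ be the unforced solution with rate $\kappa_j$ through this point. By Gronwall's inequality the two solutions differ by $O(\delta)$ for $|z-a_j|\le1/\kappa_j$. In particular $T(a_j+1/\kappa_j)>0.7$.

Further to the right $T\ge0.5$. A descent from $0.7$ to $0.5$ over a length $l$ would require $0.2+\kappa_jl/4\le C\delta\sqrt l$, which is impossible for small $\delta$. On that half-line $|T-T_0|\le C|S-S_0|$, and so

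$$
|S-S_0|'\le(-c+C|S_0|)\,|S-S_0|+C|D|+C\delta|S_0|.
$$

Since $S_0$ is integrable, the Gronwall and Young inequalities bound the $L^2$ norm of $S-S_0$ there by $C\delta$. The left half-line is symmetric.

The field is a smooth function of $(\Lambda,\zeta)$ that vanishes at the corners for every $\Lambda$. Hence $\|\Psi-e^{i\theta}U_a\|\le C\delta$. The two matrices $M$ then differ uniformly by $O(\delta)$, and $\Psi'=M\Psi+D$ gives the $H^1$ bound. ∎

### D. The closed equations

Define

$$
W(a)=\frac\sigma3\int|U_a|^6dz+\int_0^\infty\Big(\beta|U_a|^2-\frac\alpha2|U_a|^4\Big)dz,\qquad v_j=\frac{2p_j}{\varepsilon P_j}.\tag{14}
$$

**Theorem 1.** Fix $N,K,\sigma,\alpha,\beta$ and $C_0$. Let the initial field satisfy (4) and lie within $C_0\varepsilon$ in $H^1$ of some $e^{i\theta}U_a$. For small $\varepsilon$ there are $C^1$ functions $a(t),\theta(t)$ such that, uniformly for all $t$,

$$
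\|\Psi-e^{i\theta}U_a\|_{H^1}\le C\varepsilon,\qquad
\dot a_j=v_j+O(\varepsilon),\qquad \tfrac12P_j\dot v_j=-\partial_jW(a)+O(\varepsilon).\tag{15}
$$

If the initial field is (7) with $a=a^0$ and $\xi=\varepsilon v^0/2$, then $a(0)=a^0+O(\varepsilon)$, $v(0)=v^0$, and

$$
\mathcal H(t):=\tfrac14\sum_jP_jv_j^2+W(a)\le\mathcal H(0)+C\varepsilon\quad\text{for all }t.\tag{16}
$$

*Proof.* Initially $\|D\|=O(\varepsilon)$. By (3) and (6) this remains true for all $x$, so Lemma 2 always applies. Write $\Psi=e^{i\theta}(U_a+f+iq)$ with $f,q$ real, and adjust $a,\theta$ by $O(\varepsilon)$ so that

$$
\langle f,w_j\rangle=0,\qquad \int q_jU_j\,dz=0\qquad(j=1,\dots,N).\tag{17}
$$

By (12), the Jacobian of these conditions at $f=q=0$ is diagonal, with entries $-P_j/2$ and $-P_j$. The implicit function theorem therefore applies uniformly in $a$. Two solitons that are close in $H^1$ have close parameters (phases modulo $2\pi$), as one sees by applying $F^{-1}$ at $z=a_j$. Thus $a$ and $e^{i\theta}$ are well-defined continuous functions of $\Psi$. They are $C^1$ in $x$ because $\Psi\in C^1(\mathbb R;H^{-1})$.

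With $\omega=\operatorname{diag}(d\theta_j/dx)-K^2$, Eq. (2) reads

$$
f_x+\sum_l\frac{da_l}{dx}\partial_lU=Lq+\omega q+O(\varepsilon^2),\qquad
-q_x=\omega(U+f)+Lf-2(U\cdot f)U+O(\varepsilon^2),
$$

with errors in $L^2$. Pair the first equation with $w_j$ and the second with $\Pi_jU$, and use the $x$-derivative of (17). This gives $|da/dx|+|\omega|\le C\varepsilon(1+|da/dx|+|\omega|)$, so both quantities are $O(\varepsilon)$. The first pairing, with (11) and (12), then yields

$$
\frac{P_j}2\frac{da_j}{dx}=2\langle q,\partial_jU\rangle+O(\varepsilon^2)=p_j+O(\varepsilon^2).
$$

By (6) and (10),

$$
\tfrac12P_j\dot v_j=\int V_0(z,|U|^2)(U_j^2)'\,dz+O(\varepsilon)=-\partial_jW+O(\varepsilon).\tag{18}
$$

This proves (15).

The Cauchy–Schwarz inequality gives $\|D\|^2\ge\sum p_j^2/P_j$, with equality for the field (7). By (3) and (6), $\varepsilon^{-2}\|D\|^2+W(a)$ is constant up to $O(\varepsilon)$. This proves (16). ∎

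The power in the remainder $f+iq$ is thus $O(\varepsilon^2)$ at every distance. By Gronwall's inequality, $(a,v)$ stays within $C\varepsilon e^{Ct}$ of the corresponding solution of Newton's equations $\frac12P_j\ddot a_j=-\partial_jW$.

## III. Two-component solitons

Let $N=2$, shift each $a_j$ by a suitable constant, and put $y_j=\kappa_j(z-a_j)$. Formula (7) becomes

$$
U_a=\frac{\sqrt{2(\kappa_1^2-\kappa_2^2)}}{\tau}\begin{pmatrix}\kappa_1\cosh y_2\\-\kappa_2\sinh y_1\end{pmatrix},\qquad
\tau=\frac{\kappa_1-\kappa_2}2\cosh(y_1+y_2)+\frac{\kappa_1+\kappa_2}2\cosh(y_1-y_2).\tag{19}
$$

This is a nodeless beam coupled to a two-hump beam. We use the variables

$$
P=P_1+P_2,\qquad \bar P=\frac{P_1P_2}P,\qquad Z=\frac{P_1a_1+P_2a_2}P,\qquad r=a_1-a_2 .
$$

We now compute the saturation term of $W$. Here $I=|U_a|^2$ and $I_j=U_j^2$. Equations (8) and (9) give

$$
I''=4|U'|^2-I^2=4\sum_j\kappa_j^2I_j-3I^2.\tag{20}
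$$

Multiplying (9) by $U_j'$ shows that $\int II_j'=0$, and hence $\int I_lI_j'=0$ for all $l,j$. By (10) and (20),

$$
\partial_j\int(2I^3-I'^2)=-\int(6I^2+2I'')I_j'=0 .
$$

So $\int(2I^3-I'^2)$ does not depend on $a$.

By (19), the Wronskian $\mathsf w=U_1'U_2-U_1U_2'$ equals $2\kappa_1\kappa_2(\kappa_1^2-\kappa_2^2)/\tau$. Multiply the first equality in (20) by $I$, use $I|U'|^2=I'^2/4+\mathsf w^2$, and integrate. The result is $\int I^3=2\int I'^2+4\int\mathsf w^2$. Eliminating $\int I'^2$, we obtain

$$
W=\text{const}-\sigma b(r)+Y(Z,r),\qquad
b(r)=\frac{16}9\kappa_1^2\kappa_2^2(\kappa_1^2-\kappa_2^2)^2\int\frac{dz}{\tau^2},\tag{21}
$$

where $Y$ is the interface integral in (14).

The function $b$ is positive, even and analytic, and it decays exponentially. As a positive sum of exponentials, $\tau$ is jointly log-convex in $(z,r)$. Prékopa's theorem [13], that a marginal of a log-concave function is log-concave, shows that $\ln b$ is concave. If $b'$ vanished at some $r>0$, it would vanish on $[0,r]$, and then everywhere by analyticity. Hence

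$$
b'(r)<0\qquad\text{for all }r>0.\tag{22}
$$

For any unequal powers, weak saturation therefore binds the components in a single symmetric well, and the dissociation energy is $s\,b(0)$ to leading order. The restoring force vanishes at $s=0$. Frozen profiles would give a force of order one there, because they cannot change shape along the family (19).

Suppose that there is no interface and that $\sigma>0$. Launch (19) with displacement $r=\Delta$ and a common tilt, which a Galilean transformation removes. Then (16) gives $b(r(t))\ge b(\Delta)-C\varepsilon$. For every fixed $\Delta$ and small $\varepsilon$, the components thus remain bound forever.

## IV. Scattering by a nonlinear interface

We launch the soliton from the more strongly nonlinear medium $z>0$:

$$
\Psi(0,z)=e^{-i\varepsilon vz/2}U_a(z),\qquad Z=Z^0,\quad r=\Delta,\quad v>0.\tag{23}
$$

Up to constant phases, this is the field (7) with $\xi_1=\xi_2=-\varepsilon v/2$.

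**Theorem 2.** Let $\kappa_1>\kappa_2>0$ and $\alpha>0$ be arbitrary, and let $\beta>0$ be sufficiently small. There are $\Delta_1>0$ and an open interval of speeds $v$ with the following property. For each such $v$ and each sufficiently large $\sigma$, one can choose $Z^0$ and $\Delta_2>\Delta_1$ so that, for all small $\varepsilon$, the solution of (1) with data (23) is

- (a) **reflected** if $\Delta=0$: $Z(t)\ge ct$ for all large $t$;
- (b) **captured** for some $\Delta\in(0,\Delta_1)$, depending on $\varepsilon$: $Z(t)$ enters a fixed bounded interval and never leaves it;
- (c) **transmitted** if $\Delta=\Delta_1$: $Z(t)\le-ct$ for all large $t$;
- (d) **split** if $\Delta=\Delta_2$: $a_1(t)\ge ct$ and $a_2(t)\le-ct$ for all large $t$.

In cases (a)–(c), $|r(t)|\le2\Delta_1$ for all $t\geq0$. In every case the field stays within $C\varepsilon$ of $e^{i\theta(t)}U_{a(t)}$ in $H^1$.

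The medium, the two powers, the launch point and the angle are the same in all four cases. By Section III, all four beams would remain bound without the interface.

### A. Outgoing beams do not return

The errors in (15) could accumulate over distances $x\sim\varepsilon^{-2}$. We control them with a localized momentum balance in the spirit of [14]. We evaluate it at a point selected by maximization, a device taken from the theory of viscosity solutions.

**Lemma 3.** In Theorem 1, let $z\Psi\in L^2$. Divide the indices into groups $J_+$ and $J_-$, one of which may be empty. Assume that the positions within each group always stay within a fixed distance of each other. Let $Z_\pm$ and $v_\pm$ be the power-weighted means of $a_j$ and $v_j$ over $J_\pm$.

For every $\mu>0$ there is $d$ such that the following holds for small $\varepsilon$. If $\pm Z_\pm\ge d$ and $\pm v_\pm\ge\mu$ at some $t_0$, then

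$$
\pm Z_\pm(t)\ge\tfrac12\mu(t-t_0)\qquad\text{for all }t\ge t_0.\tag{24}
$$

*Proof.* The estimates (15) are uniform in $t$, so we may take $t_0=0$. Let $I_+=\sum_{J_+}U_j^2$ and $P_+=\sum_{J_+}P_j$.

By (18), the force on $J_+$ is $\int_0^\infty V_0(z,I_+)I_+'$, up to exponentially small tails and $O(\varepsilon)$. The integrand is a total derivative. The same reasoning applies to $J_-$, so

$$
|\dot v_\pm|\le Ce^{-c\min|a_j|}+C\varepsilon .
$$

For large $d$ and small fixed $\eta>0$, a continuity argument gives

$$
\pm\dot Z_\pm\ge0.9\mu\qquad\text{for }0\le x\le2X_0,\quad X_0=\eta\varepsilon^{-2}.\tag{25}
$$

Suppose that (24) holds up to some $x_1\ge2X_0$. We show that it then holds there with $0.8$ in place of $1/2$. By continuity, this proves the lemma. We treat $J_+$; the other side is symmetric.

Put $\gamma=\varepsilon\mu/4$ and $Q(x)=\int(z-\gamma x)_+I\,dz$. For $X_0\le x\le x_1$, the point $z=\gamma x$ is at least a distance of order $\varepsilon x$ from the interface and from every $a_j$. Using $U'=-\sum_j\partial_jU$, (11) and (15), we get

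$$
\frac{dQ}{dx}=\int_{\gamma x}^\infty\big(2\operatorname{Im}\Psi^*\Psi'-\gamma I\big)
=2\sum_{J_+}p_j-\gamma P_++O(\varepsilon^2)
=P_+\Big(\frac{dZ_+}{dx}-\gamma\Big)+O(\varepsilon^2).\tag{26}
$$

We claim that $Q$ is nearly convex on each window $X\le x\le\min(4X,x_1)$ with $X\ge X_0$. Let $\ell=X^{2/5}$, so that $\ell\ll\varepsilon X$. Fix a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$. Let $\chi(z)=\ell^{-1}\psi^2(z/\ell)$, and let $\phi$ be the convolution of $z_+$ with $\chi$. For $|y|\le\varepsilon\mu X/8$ define

$$
\Phi(y,x)=\int\phi(z-\gamma x-y)I\,dz+P_+y-\frac{y^2}{2\ell^2},\qquad \tilde Q(x)=\max_y\Phi(y,x).
$$

By (15), the sum of the first two terms has $y$-derivative $O(\varepsilon)$. Hence a maximizer satisfies $|y_*|\le C\varepsilon\ell^2\ll\varepsilon X$, and $\tilde Q=Q+O(\ell+\varepsilon^2\ell^2)$.

Put $z_*=\gamma x+y_*$. The second difference of $\Phi$ at $y_*$ with step $3\ell$ is nonpositive. The corresponding second difference of $\phi$ is nonnegative, and it is at least $\ell$ on $[-\ell,\ell]$. It follows that

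$$
m:=\int_{|z-z_*|\le\ell}I\,dz\le 9/\ell .
$$

The medium is homogeneous near $z_*$, so the local virial identity gives

$$
\Phi_{xx}(y_*,x)=\int\Big[\chi(z-z_*)\big(4|\Psi'-\tfrac{i\gamma}2\Psi|^2-2n(I)\big)-\chi''(z-z_*)I\Big]dz,
$$

where $n(I)=(1+\delta\epsilon)\int_0^I\rho(1+s\rho)^{-2}d\rho\le I^2$. Set $\varphi=\psi((z-z_*)/\ell)|\Psi|$. Since $\|\varphi\|^2\le Cm$ and $\|\varphi\|_\infty^2\le\|\varphi\|\|\varphi'\|$,

$$
\ell\,\Phi_{xx}\ge4\|\varphi'\|^2-2m\|\varphi\|_\infty^2-Cm\ell^{-2}\ge-C(m^3+m\ell^{-2})\ge-C\ell^{-3}.
$$

At each $x$, the continuous function $\tilde Q$ is thus touched from below by a $C^2$ function whose second derivative there is at least $-C\ell^{-4}$. So $\tilde Q+C\ell^{-4}x^2$ is convex. This proves the claim: on the window, $Q$ differs from a convex function by at most

$$
C(\ell+\varepsilon^2\ell^2+X^2\ell^{-4})\le CXe_X,\qquad e_X=X^{-3/5}+\varepsilon^2X^{-1/5}.
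$$

For $2X\le x\le\min(4X,x_1)$ we conclude that

$$
Q(x)-Q(2X)\ge\frac{Q(2X)-Q(X)}X\,(x-2X)-CXe_X .
$$

Iterate this over $X=X_0,2X_0,4X_0,\dots$. The sum of the $e_X$ is $O(\varepsilon^{6/5})$, and (25) and (26) bound the first slope from below. Therefore

$$
Q(x)-Q(2X_0)\ge P_+(0.9\varepsilon\mu-\gamma)(x-2X_0)-C\varepsilon^{6/5}x .
$$

Using (25) and (26) again, $Z_+\ge(0.9\mu-C\varepsilon^{1/5})t\ge0.8\mu t$. ∎

We now prove Theorem 2. The parameters are chosen in the order $\beta,\Delta_1,v,\sigma,\Delta_2,\varepsilon$, with $Z^0=2\Delta_2$.

### B. Internal oscillations lower the barrier

Let $I_0=|U_a(0)|^2$ and $\bar\kappa^2=\sum P_j\kappa_j^2/P$. From (14) and the integral of (20),

$$
Y_Z=I_0\Big(\beta-\frac\alpha2I_0\Big),\qquad Y(-\infty,r)=0,\qquad Y(+\infty,r)=Y_\infty:=P\Big(\beta-\frac23\alpha\bar\kappa^2\Big).
$$

For bounded $r$, all derivatives of $Y$ are $O(e^{-c|Z|})$.

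At $r=0$, the function $I_0(Z)$ is even, positive and monotone in its tails. For small $\beta$ it equals $2\beta/\alpha$ at exactly two points $\pm Z_*$, with $Z_*<0$. So $Y_0(Z):=Y(Z,0)$ rises until $Z_*$, falls until $-Z_*$, and then rises to $Y_\infty<0$. Its unique global maximum is $h_0=Y_0(Z_*)>0$.

As $\beta\to0$ we have $Z_*\to-\infty$. In this limit, (19) expands $|U_a|^2$ on $z\geq0$ as a convergent series in $e^{-2y_1}$ and $e^{-2y_2}$, dominated by the term $e^{-2y_2}$. Thus

$$
Y\simeq\frac{\beta I_0}{2\kappa_2}-\frac{\alpha I_0^2}{8\kappa_2},\qquad I_0\simeq\text{const}\cdot e^{2\kappa_2(Z-P_1r/P)} .
$$

Each term, together with its first two derivatives, has relative error $o(1)$. Setting $I_0=2\beta/\alpha$ gives

$$
h_0\simeq\frac{\beta^2}{2\alpha\kappa_2},\qquad Y_{rr}(Z_*,0)\simeq-\frac{4\kappa_2P_1^2\beta^2}{\alpha P^2}<0.\tag{27}
$$

By (22), the free oscillation of amplitude $\Delta$ in the well $-\sigma b$ is periodic. Let $\langle\cdot\rangle_\Delta$ denote the average over it, which does not depend on $\sigma$. Since $\langle r\rangle_\Delta=0$,

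$$
Y_\Delta(Z):=\langle Y(Z,r)\rangle_\Delta=Y_0(Z)+\tfrac12\langle r^2\rangle_\Delta\,[Y_{rr}(Z,0)+O(\Delta)]
$$

uniformly in $Z$. The correction is negative near $Z_*$ by (27), and elsewhere $Y_0$ stays a fixed amount below $h_0$. Hence, for small $\Delta_1>0$,

$$
\tfrac34h_0<h_1:=\sup Y_{\Delta_1}<h_0 .
$$

The interval of speeds in Theorem 2 is defined by

$$
h_1<\mathcal E:=\tfrac14Pv^2+Y_\infty<h_0.\tag{28}
$$

### C. Reflection, transmission and capture

Let $0\le\Delta\le\Delta_1$. Inequality (16) gives

$$
\sigma[b(\Delta_1)-b(r(t))]\le\tfrac14Pv^2+2\sup|Y|+C\varepsilon .
$$

For large $\sigma$, (22) therefore implies $|r(t)|\le2\Delta_1$ for all $t$. With $\bar v=\sum P_jv_j/P$, Eq. (15) yields

$$
\dot Z=\bar v+O(\varepsilon),\qquad \tfrac12P\dot{\bar v}=-Y_0'(Z)+O(\Delta_1e^{-c|Z|})+O(\varepsilon).\tag{29}
$$

The constant in the term containing $\Delta_1$ does not depend on $\sigma$.

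*Entry and exit.* Let $\mathcal B$ be the bounded open interval on which $Y_0>h_0/2$. During the approach, $\frac14P\bar v^2+Y_0(Z)$ changes by $O(\Delta_1)+O(\varepsilon)$. Since $\mathcal E>\frac34h_0$, every trajectory enters $\mathcal B$, provided that $\Delta_1$ is small and $Z^0$ is large.

Suppose that a trajectory later reaches an endpoint of $\mathcal B$ from inside. Its outward velocity there is at least $-C\varepsilon$, and the force points strictly outward. Outside $\mathcal B$,

$$
h_0/2-Y_0(Z)\ge c\min\{1,\operatorname{dist}(Z,\mathcal B)\}.
$$

For small $\Delta_1$, the work of the force (29) from the endpoint to $Z$ is therefore at least $\frac12[h_0/2-Y_0(Z)]$, up to $O(\varepsilon)$ on bounded ranges.

Define $\mu$ by $P\mu^2/4=h_0/8$, and take a large $d$ from Lemma 3. For small $\varepsilon$, the trajectory passes beyond $|Z|=d$ with outward velocity greater than $\mu$. Lemma 3, with both components in one group, then applies. So *an exit from $\mathcal B$, at any time, leads to permanent escape on that side*.

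*The cases $\Delta=0$ and $\Delta=\Delta_1$.* Newton's equations are

$$
\tfrac12P\ddot Z=-Y_Z,\qquad \tfrac12\bar P\ddot r=\sigma b'(r)-Y_r .\tag{30}
$$

Energy conservation gives $\dot r=O(\sqrt\sigma)$. The scaled internal energy $E_{\rm int}=\bar P\dot r^2/(4\sigma)-b(r)$ obeys

$$
\dot E_{\rm int}=-\dot rY_r/\sigma=O(\sigma^{-1/2}e^{-c|Z|}).
$$

Between $Z^0$ and a fixed large $Z^1<Z^0$, the velocity $\dot Z$ changes by $O(e^{-cZ^1})$ and $E_{\rm int}$ changes by $O(\sigma^{-1/2})$. Both bounds are uniform in $Z^0$.

Now let $\sigma\to\infty$ on a bounded time interval that begins at $Z^1$. If $\Delta=0$, then $r\to0$. If $\Delta=\Delta_1$, then $r$ oscillates with amplitude tending to $\Delta_1$ and period $O(\sigma^{-1/2})$. Averaging over this single fast phase [15] is valid uniformly in the initial phase.

In both cases $Z$ approaches a solution of $\frac12P\ddot Z=-Y_\Delta'(Z)$ with energy $\mathcal E+O(e^{-cZ^1})$. By (28), this solution turns back inside $\mathcal B$ and leaves to the right when $\Delta=0$. When $\Delta=\Delta_1$, it crosses $\mathcal B$ and leaves to the left. The same holds for (30) with large $\sigma$, and by Theorem 1 for Eq. (1) with small $\varepsilon$. Since an exit is permanent, (a) and (c) follow.

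*Capture.* We use a shooting argument. Let $\mathcal R$ be the set of $\Delta\in[0,\Delta_1]$ for which $Z>d$ and $\bar v>\mu$ at some $t>0$. Define $\mathcal T$ in the same way by $Z<-d$ and $\bar v<-\mu$.

Both sets are relatively open, by continuous dependence on the data. They are disjoint by Lemma 3. We have shown that $0\in\mathcal R$ and $\Delta_1\in\mathcal T$. Since $[0,\Delta_1]$ is connected, some $\Delta$ lies in neither set. Its trajectory enters $\mathcal B$ and can never leave. This proves (b).

### D. Splitting

For $r\to+\infty$, the intensity of (19) is a sum of two profiles $2\kappa_j^2\operatorname{sech}^2(y_j-\text{const})$, up to $O(e^{-cr})$. Hence

$$
W=\text{const}+Y^{(1)}(a_1)+Y^{(2)}(a_2)+O(e^{-cr}),
$$

with the same error bound for first derivatives.

The argument of Section IV B applies to each scalar potential $Y^{(j)}$. It rises from $0$ to a maximum of size $O(\beta^2)$, falls, and then rises to $P_j(\beta-\frac23\alpha\kappa_j^2)<0$. By (28), particle $j$ arriving from $+\infty$ with speed $v$ has energy

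$$
P_j\Big[\frac{v^2}4+\beta-\frac23\alpha\kappa_j^2\Big]=P_j\Big[\frac23\alpha(\bar\kappa^2-\kappa_j^2)+\frac{\mathcal E}P\Big],\qquad \mathcal E=O(\beta^2).
$$

We have $\kappa_2^2<\bar\kappa^2<\kappa_1^2$. For small $\beta$, particle 1 therefore has negative energy and is reflected at a simple turning point. Particle 2 passes over its barrier.

Take $\Delta=\Delta_2$ and $Z^0=2\Delta_2$. In the uncoupled motion particle 2 arrives first, and the separation never falls below $c\Delta_2$. At $t=4\Delta_2/v$ the particles are on opposite sides of the interface, at distances of at least $c\Delta_2$. They recede with speeds bounded below independently of $\Delta_2$.

While the separation exceeds $c\Delta_2/2$, the coupling changes the two energies by only $O(\Delta_2e^{-c'\Delta_2})$ over this interval, with $c'>0$. A continuity argument shows that, for large $\Delta_2$, the coupled Newton system has the same properties. Theorem 1 transfers them to Eq. (1).

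Lemma 3 now applies with $J_+=\{1\}$ and $J_-=\{2\}$, because its distance $d$ does not depend on $\Delta_2$. This proves (d) and completes the proof of Theorem 2. ∎

## V. Conclusions

We have closed the method of momenta, with error bounds, for $N$-component solitons in weakly saturable media with a weak interface. The closure allows multi-hump profiles and arbitrary displacements, and it bounds the power lost to radiation at all distances. For two components it gives the binding potential (21). We have used it to prove that the internal displacement alone can select permanent reflection, capture, transmission or splitting.

The results have limits. They are asymptotic in $\varepsilon$, and we have not computed numerical values for the thresholds. They require distinct eigenvalues in (4), and the components are displaced along the family (19) rather than rigidly. They therefore do not cover the rigidly shifted one-hump beams simulated in [2], or the strong reshaping observed there at $s=0.3$. A proof at finite saturation and finite interface contrast remains open.
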